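\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the support theorem for\\ stochastic differential equations\\ with path-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cont and Kalinin showed that the support in H\"older norm of the solution to a path-dependent stochastic differential equation is the closure of the set of solutions to an associated controlled equation. We give a short proof of this theorem under slightly weaker growth conditions. Both inclusions follow from one estimate for integrals with respect to a rapidly mean-reverting Ornstein--Uhlenbeck process, which is obtained from the functional It\^o formula and two integrations by parts. The argument needs neither a time discretization nor global a priori bounds for the approximating equations.
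\end{abstract}

\tableofcontents

\section{Overview}

\subsection{Support theorems and their proofs}

The support of a stochastic process consists of the paths that it follows, to any given accuracy, with positive probability. Stroock and Varadhan~\cite{SV} showed that for a diffusion these are the uniform limits of solutions to the ordinary differential equations in which a control replaces the noise. Mackevi\v{c}ius~\cite{M86} derived both inclusions from an approximation theorem of Wong--Zakai type and Girsanov's theorem; see also Gy\"ongy and Pr\"ohle~\cite{GP}. Versions in H\"older norm are due to Ben Arous et al.~\cite{BGL} and to Millet and Sanz-Sol\'e~\cite{MS}, and a proof by rough paths to Ledoux et al.~\cite{LQZ}.

Cont and Kalinin~\cite{CK} treated path-dependent coefficients by developing the method of~\cite{MS}, which rests on delayed piecewise linear interpolation of the noise. Kalinin~\cite{K} extended the same method to Volterra equations. We know of no other proof of their theorem. The results on path-dependent rough differential equations in~\cite{A,AC,GL,KNP} are established under different regularity conditions and, to our knowledge, do not yield it.

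Fix $0\le r<T$, $d,m\in\mathbb{N}$ and $\hat x\in C([0,T],\R^m)$. Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t)_{t\in[0,T]},P)$. All filtered spaces are assumed to satisfy the usual conditions. We write $x^t:=x(\cdot\wedge t)$ for a stopped path and study the equation
\begin{equation}\label{SDE}
dX_t=b(t,X)\,dt+\sigma(t,X)\,dW_t\quad\text{for $t\in[r,T]$},\qquad X^r=\hat x^r.
\end{equation}
The maps $b$ and $\sigma$ on $[r,T]\times C([0,T],\R^m)$ take values in $\R^m$ and $\R^{m\times d}$. They are product measurable and non-anticipative, that is, unchanged when $(t,x)$ is replaced by $(t,x^t)$.

\subsection{Statement of the main result}

We use the notation of~\cite{CK}. Let $|\cdot|$ be the Euclidean norm and $\|\cdot\|_\infty$ the supremum norm. For $\alpha\in(0,1/2)$ set
\[
\|x\|_{\alpha,r}:=\|x^r\|_\infty+\sup_{r\le s<t\le T}\frac{|x(t)-x(s)|}{(t-s)^\alpha},
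\qquad
\|x\|_{H,r}:=\|x^r\|_\infty+\Big(\int_r^T|\dot x(s)|^2\,ds\Big)^{1/2},
\]
and let $\|\cdot\|_{0,r}:=\|\cdot\|_\infty$. The space $C^\alpha_r([0,T],\R^m)$ consists of the continuous paths with $\|x\|_{\alpha,r}<\infty$. The space $H^1_r([0,T],\R^m)$ consists of the continuous paths that are absolutely continuous on $[r,T]$ with $\|x\|_{H,r}<\infty$. It is separable, and the inclusions $H^1_r\subset C^\alpha_r\subset C^0_r$ are continuous.

The horizontal derivative $\partial_t$, the vertical derivative $\partial_x$ and the class $\mathbb C^{1,2}$ are recalled in Section~\ref{sec:calculus}. With the pseudometric
\[
d_\infty((t,x),(s,y)):=|t-s|^{1/2}+\|x^t-y^s\|_\infty,
\]
we impose the following conditions on $[r,T)\times C([0,T],\R^m)$.
\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*,leftmargin=3.2em]
\item\label{C1} $b(\cdot,0)$ is bounded, and $b(t,\cdot)$ is Lipschitz continuous for $\|\cdot\|_\infty$, uniformly in $t$.
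\item\label{C2} $\sigma$ is of class $\mathbb C^{1,2}$, and $\sigma$ and $\partial_x\sigma$ are bounded and $d_\infty$-Lipschitz continuous.
\item\label{C3} $\partial_t\sigma$ and $\partial_{xx}\sigma$ are bounded on $[r,T)\times\{x:\|x\|_\infty\le K\}$ for each $K>0$.
\end{enumerate}
Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, so that $\partial_x\sigma_l$ is an $m\times m$ matrix. Put $\rho:=\sum_{l=1}^d(\partial_x\sigma_l)\sigma_l$ for $t<T$ and $\rho(T,\cdot):=0$. The controlled equation associated with $h\in H^1_r([0,T],\R^d)$ is
\begin{equation}\label{ODE}
\dot x_h(t)=(b-\tfrac12\rho)(t,x_h)+\sigma(t,x_h)\dot h(t)\quad\text{for $t\in[r,T]$},\qquad x_h^r=\hat x^r.
\end{equation}

\begin{theorem}[Support theorem]\label{thm:main}
Assume \eqref{C1}--\eqref{C3}.
\begin{enumerate}[(i)]
\item Equation \eqref{SDE} has the property of pathwise uniqueness and admits a unique strong solution $X$. For all $\alpha\in[0,1/2)$ and $p\ge1$ we have $E[\|X\|_{\alpha,r}^p]<\infty$.
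\item For every $h\in H^1_r([0,T],\R^d)$, equation \eqref{ODE} has a unique mild solution $x_h$. The map $h\mapsto x_h$ takes values in $H^1_r([0,T],\R^m)$ and is Lipschitz continuous on bounded sets for the norms $\|\cdot\|_{H,r}$.
\item For every $\alpha\in[0,1/2)$,
\[
\operatorname{supp}(P\circ X^{-1})=\overline{\{x_h\,|\,h\in H^1_r([0,T],\R^d)\}}\quad\text{in $C^\alpha_r([0,T],\R^m)$}.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{CK}, where $b$ must in addition grow at most like $\|x\|_\infty^\kappa$ for some $\kappa<1$, and $\partial_t\sigma$ and $\partial_{xx}\sigma$ at most polynomially.

Our proof replaces interpolation by an Ornstein--Uhlenbeck process $Z$ with a large rate $n$. For one inclusion, $Z$ is the difference between $W$ and its exponential smoothing. For the other, it is $W-h$ after an explicit change of measure. In both cases the task is to show that $\int\sigma\,dZ+\frac12\int\rho\,dt$ is small, and two identities do this. They take the place of the interpolation estimates, the uniform moment bounds and the successive decompositions in \cite[Sections 3 and 5]{CK}. The implicit equation for the Girsanov shift and the appeal to uniqueness in law are no longer needed. We use no result of~\cite{CK}. Apart from basic stochastic calculus, the only tools are the functional It\^o formula, Kolmogorov's criterion and Girsanov's theorem.

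The individual devices have precedents in the Markovian case, and we claim no priority for them. Treating both inclusions with one family of equations follows \cite{M86,MS,CK}. Integration by parts against the difference between the noise and its approximation is due to Mackevi\v{c}ius~\cite{M85} and Gy\"ongy~\cite{G88}; see also Kurtz and Protter~\cite{KP}. The closest argument we know is Yastrzhembskiy's~\cite{Y1,Y2} for stochastic partial differential equations, which builds on these works and integrates by parts a second time after a mollification. Ornstein--Uhlenbeck noise and the identity~\eqref{eq:ZZ} are standard in homogenization~\cite{PS}. Our change of measure is a soft form of the conditioning on $\{\|W-h\|_\infty<\delta\}$ used in~\cite{SV}; see also \cite[Chapter 8]{S}. The contribution here is to combine these devices so that they work under \eqref{C2}, where $\partial_x\sigma$ need not be of class $\mathbb C^{1,2}$. We average it in time along the solution, over a window of length $1/n$, and on that scale a trivial bound on the increments of the solution suffices.

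\medskip\noindent
{\bf Outline.} Section~\ref{sec:prelim} recalls the tools and states the approximation result, Theorem~\ref{thm:approx}. Section~\ref{sec:holder} contains three elementary estimates. Section~\ref{sec:wellposed} proves parts (i) and (ii) of Theorem~\ref{thm:main} by Picard iteration. Section~\ref{sec:proof} proves Theorem~\ref{thm:approx} and part (iii).

\section{Preliminaries}\label{sec:prelim}

Conditions \eqref{C1}--\eqref{C3} are in force throughout. The letter $C$ denotes a constant that may change from line to line. It may depend on the coefficients, $r$, $T$, the dimensions, the exponents in use and a localization level $K$. It never depends on $n$, on the time variables or on the probability space.

\subsection{Non-anticipative functional calculus}\label{sec:calculus}

Let $F$ be a non-anticipative functional of $t\in[r,T)$ and a c\`adl\`ag path $x$. Following \cite{D,CF}, $\partial_tF(t,x)$ is the right derivative at $0$ of $u\mapsto F(t+u,x^t)$, and $\partial_xF(t,x)$ is the derivative at $0$ of $v\mapsto F(t,x+v\one_{[t,T]})$, $v\in\R^m$. Further, $\partial_{xx}F:=\partial_x\partial_xF$.

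We say that $F$ is of class $\mathbb C^{1,2}$ if $F$, $\partial_tF$, $\partial_xF$ and $\partial_{xx}F$ exist, are $d_\infty$-continuous, and are bounded on $[r,t]\times\{x:\|x\|_\infty\le K\}$ for all $t<T$ and $K>0$. A functional of continuous paths is of this class if it has such an extension to c\`adl\`ag paths. We fix one extension of $\sigma$.

Let $F$ be of class $\mathbb C^{1,2}$, and let $Y$ be a continuous adapted process with $Y^r=\hat x^r$ that is an It\^o process on $[r,T]$. The \emph{functional It\^o formula} \cite[Theorem 4.1]{CF} states that, on $[r,T)$,
\begin{equation}\label{eq:ito}
dF(t,Y)=\partial_tF(t,Y)\,dt+\partial_xF(t,Y)\,dY_t+\tfrac12\operatorname{tr}\big(\partial_{xx}F(t,Y)\,d[Y]_t\big).
\end{equation}
No regularity of $\hat x$ is needed here, because the cited result can be applied on the time interval $[r,T]$ to $(t,y)\mapsto F(t,\hat x\one_{[0,r)}+y\one_{[r,T]})$.

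\subsection{Solutions and standard tools}

A \emph{mild solution} to \eqref{ODE} is a continuous path that satisfies the integrated equation. A \emph{solution} to a stochastic equation is a continuous adapted process that satisfies the integrated equation a.s. It is \emph{strong} if it is adapted to the augmented filtration of the driving Brownian motion.

We call a product measurable non-anticipative map $a$ an \emph{admissible drift} if it satisfies \eqref{C1} in place of $b$. Then $|a(t,x)-a(t,y)|\le C\|x^t-y^t\|_\infty$ for $t<T$. By \eqref{C2}, every product $(\partial_x\sigma_l)\sigma_j$ is bounded and $d_\infty$-Lipschitz continuous. In particular, $\rho$ is an admissible drift.

Let $B$ be a $d$-dimensional Brownian motion, $p\ge2$ and $r\le s\le t\le T$. If $dV=f\,dt+g\,dB$ with progressively measurable $f$ and $g$, then the inequalities of Burkholder--Davis--Gundy and Jensen give
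\begin{equation}\label{eq:bdg}
E\Big[\sup_{u\in[s,t]}|V_u-V_s|^p\Big]\le C(t-s)^{p-1}\int_s^tE[|f_u|^p]\,du+C(t-s)^{p/2-1}\int_s^tE[|g_u|^p]\,du.
\end{equation}
We use \emph{Kolmogorov's criterion} in the following form \cite[Appendix A]{FV}. If $V$ is a continuous process with $V^r=0$, $\beta\in(0,1]$, $c\geq0$ and $0\le\alpha<\beta-1/p$, then
\begin{equation}\label{eq:kolm}
\|V_t-V_s\|_{L^p}\le c\,|t-s|^\beta\ \text{ for all $s,t\in[r,T]$}\quad\Longrightarrow\quad E[\|V\|_{\alpha,r}^p]\le Cc^p.
\end{equation}

Finally, we use \emph{Girsanov's theorem} with Novikov's condition on subintervals \cite[Theorem 3.5.1 and Corollary 3.5.14]{KS}. Let $\theta$ be an $\R^d$-valued progressively measurable process. Suppose that $[r,T]$ is a finite union of intervals $I$ with $E[\exp(\frac12\int_I|\theta_t|^2\,dt)]<\infty$. Then
\begin{equation}\label{eq:girsanov}
\exp\Big(\int_r^T\theta_t\cdot dW_t-\frac12\int_r^T|\theta_t|^2\,dt\Big)
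\end{equation}
is the density of a probability measure equivalent to $P$, under which $W-\int_r^{r\vee\cdot}\theta_t\,dt$ is a Brownian motion.

\subsection{Approximation by an Ornstein--Uhlenbeck perturbation}

Let $B$ be a $d$-dimensional Brownian motion on some filtered probability space, with probability measure $Q$. For $n\in\mathbb N$ let $Z$ be the Ornstein--Uhlenbeck process given by
\begin{equation}\label{OU}
dZ_t=-nZ_t\,dt+dB_t\quad\text{for $t\in[r,T]$},\qquad Z^r=0.
\end{equation}
For an admissible drift $a$ and $\nu\in\{0,1\}$, we compare the following two equations on $[r,T]$, with $Y^r=\overline Y{}^r=\hat x^r$:
\begin{align}
dY_t&=a(t,Y)\,dt+\sigma(t,Y)\big(\nu\,dB_t+(1-2\nu)nZ_t\,dt\big),\label{eq:Y}\\
d\overline Y_t&=\big(a+(\tfrac12-\nu)\rho\big)(t,\overline Y)\,dt+(1-\nu)\sigma(t,\overline Y)\,dB_t.\label{eq:Ybar}
\end{align}
If $\nu=0$, then \eqref{eq:Y} is an ordinary differential equation driven by the smooth path $B-Z$, and \eqref{eq:Ybar} is stochastic. If $\nu=1$, then \eqref{eq:Y} is a stochastic equation driven by $Z$, and \eqref{eq:Ybar} is deterministic. Each case will give one inclusion in Theorem~\ref{thm:main}(iii).

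\begin{theorem}\label{thm:approx}
Let $\alpha\in[0,1/2)$, $\gamma\in(0,1/2-\alpha)$ and $K\ge\|\hat x^r\|_\infty$. There is a constant $C$ such that, for all $n\in\mathbb N$ and $\varepsilon\in(0,1]$, any solutions $Y$ and $\overline Y$ to \eqref{eq:Y} and \eqref{eq:Ybar} satisfy
\[
Q(\|Y-\overline Y\|_{\alpha,r}\ge\varepsilon)\le Q(\|\overline Y\|_\infty>K)+C\varepsilon^{-1}n^{-\gamma}.
\]
\end{theorem}

\section{Estimates in H\"older norm}\label{sec:holder}

\subsection{A two-scale Kolmogorov criterion}

\begin{lemma}\label{lem:twoscale}
Let $\beta\in(0,1/2]$, $n\in\mathbb N$, and let $V$ be a continuous process with $V^r=0$. Suppose that for each $p\ge2$ there is $c_p\ge0$ such that
\[
\|V_t\|_{L^p}\le c_pn^{-\beta}\quad\text{and}\quad\|V_t-V_s\|_{L^p}\le c_p|t-s|^{1/2}
\]
for all $s,t\in[r,T]$ with $|t-s|\le1/n$. If $\alpha\ge0$, $\gamma>0$ and $\alpha+\gamma<\beta$, then $E[\|V\|_{\alpha,r}^p]\le Cn^{-\gamma p}$ for each $p\ge2$. The constant depends on $V$ only through the family $(c_q)_{q\geq2}$.
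\end{lemma}

\begin{proof}
Use the first bound if $|t-s|>1/n$ and the second otherwise. This gives
\[
\|V_t-V_s\|_{L^p}\le2c_p\min\{|t-s|,1/n\}^\beta\le2c_pn^{-\gamma}|t-s|^{\beta-\gamma}
\]
for all $s,t\in[r,T]$. For large $p$ the claim follows from \eqref{eq:kolm}, and for the remaining $p$ from Jensen's inequality.
\end{proof}

\subsection{A Gronwall estimate}

\begin{lemma}\label{lem:gronwall}
Let $D$ and $V$ be continuous adapted processes with $D^r=V^r=0$. Suppose that $d(D-V)=f\,dt+g\,dB$ on $[r,T]$, where $|f_t|+|g_t|\le\lambda\|D^t\|_\infty$ for $t<T$ and a constant $\lambda$. If $0\le\alpha<1/2-1/p$, then
\[
E[\|D\|_{\alpha,r}^p]\le C\,E[\|V\|_{\alpha,r}^p],
\]
where $C$ may depend on $\lambda$.
\end{lemma}

\begin{proof}
Let $\zeta_k$ be the first time at which $|D|$ reaches $k\in\mathbb N$. By \eqref{eq:bdg},
\[
E[\|D^{t\wedge\zeta_k}\|_\infty^p]\le C\,E[\|V\|_\infty^p]+C\int_r^tE[\|D^{s\wedge\zeta_k}\|_\infty^p]\,ds.
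\]
Gronwall's inequality and the limit $k\uparrow\infty$ yield $E[\|D\|_\infty^p]\le C\,E[\|V\|_\infty^p]$. Using \eqref{eq:bdg} again, we get
\[
E[|(D-V)_t-(D-V)_s|^p]\le C|t-s|^{p/2}E[\|V\|_\infty^p].
\]
Now apply \eqref{eq:kolm} to $D-V$.
\end{proof}

\subsection{Bounds for the Ornstein--Uhlenbeck process}

\begin{lemma}\label{lem:ou}
Let $Z$ be given by \eqref{OU} and $p\ge2$.
\begin{enumerate}[(i)]
\item $\|Z_t\|_{L^p}\le Cn^{-1/2}$ for all $t\in[r,T]$.
\item Let $dV=f\,dt+g\,dB$ on $[r,T]$, where $|f_t|\le C(1+n|Z_t|)$ and $|g_t|\le C$ for $t<T$. Then
\[
\Big\|\sup_{u\in[s,t]}|V_u-V_s|\Big\|_{L^p}\le C(t-s)^{1/2}\quad\text{whenever $0\le t-s\le1/n$.}
\]
\item $E[\|Z\|_\infty^p]\le Cn^{-\beta p}$ for each $\beta\in(0,1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of $Z_t=\int_r^te^{-n(t-s)}\,dB_s$ are centred Gaussian with variance at most $1/(2n)$, which proves (i). By (i) and \eqref{eq:bdg}, the norm in (ii) is at most $Cn^{1/2}(t-s)+C(t-s)^{1/2}$, and $n^{1/2}(t-s)\le(t-s)^{1/2}$. Since (ii) applies to $V=Z$, Lemma~\ref{lem:twoscale} gives (iii).
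\end{proof}

\section{Well-posedness of the equations: proofs}\label{sec:wellposed}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Two solutions with the same Brownian motion and the same initial segment coincide, by Lemma~\ref{lem:gronwall} applied to their difference with $V=0$. This is pathwise uniqueness.

For $p\ge2$, consider the Banach space of continuous processes $Y$ that are adapted to the augmented filtration of $W$ and satisfy $E[\|Y\|_\infty^p]<\infty$. By \eqref{eq:bdg}, the map
\[
\Psi(Y):=\hat x^r+\int_r^{r\vee\cdot}b(s,Y)\,ds+\int_r^{r\vee\cdot}\sigma(s,Y)\,dW_s
\]
sends this space into itself, and
\[
E[\|\Psi(Y)^t-\Psi(\tilde Y)^t\|_\infty^p]\le C\int_r^tE[\|Y^s-\tilde Y^s\|_\infty^p]\,ds.
\]
Hence the $k$-th iterate of $\Psi$ has Lipschitz constant at most $((CT)^k/k!)^{1/p}$, and $\Psi$ has a fixed point $X$. This is a strong solution, and by uniqueness it does not depend on $p$. Finally, \eqref{eq:bdg} shows that $\|X_t-X_s\|_{L^p}\le C(1+\|\hat x\|_\infty)|t-s|^{1/2}$ on $[r,T]$ for all $p\ge2$. The moment bounds follow from \eqref{eq:kolm} applied to $X-\hat x^r$.
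\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $F_h:=b-\frac12\rho+\sigma\dot h$. With the square-integrable function $\ell_h:=C(1+|\dot h|)$ we have, for $t<T$,
\[
|F_h(t,0)|\le\ell_h(t)\quad\text{and}\quad|F_h(t,x)-F_h(t,y)|\le\ell_h(t)\|x^t-y^t\|_\infty.
\]
Put $L_h:=\int_r^T\ell_h(s)\,ds$. The $k$-th iterate of the map $x\mapsto\hat x^r+\int_r^{r\vee\cdot}F_h(s,x)\,ds$ on $C([0,T],\R^m)$ has Lipschitz constant at most $L_h^k/k!$. So this map has a unique fixed point $x_h$, and the iterates starting from $\hat x^r$ converge to it. As $|\dot x_h|\le\ell_h(1+\|x_h\|_\infty)$, we have $x_h\in H^1_r([0,T],\R^m)$.

For a second control $g$, the difference $\Delta:=x_g-x_h$ vanishes on $[0,r]$ and satisfies
\[
|\dot\Delta(t)|\le\ell_h(t)\|\Delta^t\|_\infty+C|\dot g(t)-\dot h(t)|\quad\text{for a.e.\ $t\in[r,T]$}.
\]
Gronwall's inequality gives $\|\Delta\|_\infty\le Ce^{L_h}\|g-h\|_{H,r}$. Inserting this in the last display, we obtain $\|\Delta\|_{H,r}\le C(1+\|\ell_h\|_{L^2}e^{L_h})\|g-h\|_{H,r}$. The factor in front of $\|g-h\|_{H,r}$ is bounded when $h$ ranges over a bounded set.
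\end{proof}

If $h$ is random and $\dot h$ is continuous and adapted, then each of the above iterates is adapted. Hence so is $x_h$.

\section{Proof of the main result}\label{sec:proof}

\subsection{Decomposition of the remainder}

Let $Y$ solve \eqref{eq:Y}, and define the remainder $R$ by $R^r=0$ and
\begin{equation}\label{eq:R}
R_t:=\int_r^t\sigma(s,Y)\,dZ_s+\frac12\int_r^t\rho(s,Y)\,ds\quad\text{for $t\in[r,T]$}.
\end{equation}
Since $nZ\,dt=dB-dZ$, equation \eqref{eq:Y} can be written as
\begin{equation}\label{eq:YR}
dY_t=\big(a+(\tfrac12-\nu)\rho\big)(t,Y)\,dt+(1-\nu)\sigma(t,Y)\,dB_t-(1-2\nu)\,dR_t.
\end{equation}
This is \eqref{eq:Ybar} up to the last term, so we must show that $R$ is small.

We write $Z^{(l)}$ and $B^{(l)}$ for coordinates. For $l,j\in\{1,\dots,d\}$ and $t\in[r,T)$ set
\begin{align*}
A^l_t&:=\Big(\partial_t\sigma_l+(\partial_x\sigma_l)a+\frac\nu2\sum_{i=1}^d\partial_{xx}\sigma_l(\sigma_i,\sigma_i)\Big)(t,Y),\\
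G^{l,j}_t&:=\big((\partial_x\sigma_l)\sigma_j\big)(t,Y),\qquad U^{l,j}_t:=nZ^{(l)}_tZ^{(j)}_t-\tfrac12\delta_{l,j},
\end{align*}
where $\partial_{xx}\sigma_l$ is viewed as an $\R^m$-valued bilinear form. We also need the moving average
\[
\overline G{}^{l,j}_t:=n\int_{t-1/n}^tG^{l,j}_{u\vee r}\,du.
\]
It is bounded, adapted and continuously differentiable, with derivative $n(G^{l,j}_t-G^{l,j}_{t_n})$, where $t_n:=(t-1/n)\vee r$.

\begin{lemma}\label{lem:identities}
Almost surely, for all $t\in[r,T)$,
\begin{equation}\label{eq:first}
\begin{split}
R_t&=\sigma(t,Y)Z_t-\sum_l\int_r^tA^l_sZ^{(l)}_s\,ds-\nu\sum_{l,j}\int_r^tG^{l,j}_sZ^{(l)}_s\,dB^{(j)}_s\\
&\quad-(1-2\nu)\sum_{l,j}\int_r^tG^{l,j}_sU^{l,j}_s\,ds.
\end{split}
\end{equation}
Moreover, for each pair $(l,j)$, with the indices of $G$, $\overline G$ and $U$ omitted,
\begin{equation}\label{eq:second}
\begin{split}
2\int_r^tG_sU_s\,ds&=-\overline G_tZ^{(l)}_tZ^{(j)}_t+\int_r^t\overline G_s\big(Z^{(l)}_s\,dB^{(j)}_s+Z^{(j)}_s\,dB^{(l)}_s\big)\\
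&\quad+\int_r^t\Big(2(G_s-\overline G_s)U_s+(G_s-G_{s_n})\,nZ^{(l)}_sZ^{(j)}_s\Big)\,ds.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
As $\nu^2=\nu$, the functional It\^o formula \eqref{eq:ito} gives
\[
d\sigma_l(t,Y)=A^l\,dt+\sum_jG^{l,j}\big(\nu\,dB^{(j)}+(1-2\nu)nZ^{(j)}\,dt\big).
\]
In particular, the covariation of $\sigma_l(\cdot,Y)$ and $Z^{(l)}$ has differential $\nu G^{l,l}\,dt$, and $\sum_lG^{l,l}=\rho(\cdot,Y)$. The product rule therefore yields
\begin{align*}
d\big(\sigma(t,Y)Z\big)&=\sigma(t,Y)\,dZ+\nu\rho(t,Y)\,dt+\sum_lA^lZ^{(l)}\,dt+\nu\sum_{l,j}G^{l,j}Z^{(l)}\,dB^{(j)}\\
&\quad+(1-2\nu)\sum_{l,j}G^{l,j}\big(U^{l,j}+\tfrac12\delta_{l,j}\big)\,dt.
\end{align*}
The total coefficient of $\rho(t,Y)\,dt$ is $\nu+\frac12(1-2\nu)=\frac12$, and \eqref{eq:first} follows. Next, \eqref{OU} implies
\begin{equation}\label{eq:ZZ}
d\big(Z^{(l)}Z^{(j)}\big)=-2U^{l,j}\,dt+Z^{(l)}\,dB^{(j)}+Z^{(j)}\,dB^{(l)}.
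\end{equation}
Applying the product rule to $\overline G\cdot Z^{(l)}Z^{(j)}$ and adding $2\int_r^t(G_s-\overline G_s)U_s\,ds$ to the resulting expression for $2\int_r^t\overline G_sU_s\,ds$, we obtain \eqref{eq:second}.
\end{proof}

\subsection{Convergence of the remainder}

Fix $K\ge\|\hat x^r\|_\infty$ and let $\tau:=\inf\{t\in[r,T]\,|\,|Y_t|\ge K+1\}\wedge T$. Then $\|Y^\tau\|_\infty\le K+1$. By \eqref{C2}, \eqref{C3} and the admissibility of $a$, the processes $a(\cdot,Y)$ and $A^l$ are bounded by $C$ on $[r,\tau)$. The processes $\sigma(\cdot,Y)$, $G^{l,j}$ and $\overline G{}^{l,j}$ are bounded by $C$ on all of $[r,T)$.

\begin{proposition}\label{prop:remainder}
If $\alpha\in[0,1/2)$, $\gamma\in(0,1/2-\alpha)$ and $p\ge2$, then $E[\|R^\tau\|_{\alpha,r}^p]\le Cn^{-\gamma p}$.
\end{proposition}

\begin{proof}
Choose $\beta\in(\alpha+\gamma,1/2)$. We check the two hypotheses of Lemma~\ref{lem:twoscale} for $V=R^\tau$ and every $p\ge2$. By \eqref{OU}, \eqref{eq:Y} and \eqref{eq:R}, Lemma~\ref{lem:ou}(ii) applies to both $R^\tau$ and $Y^\tau$. For $R^\tau$ this is the second hypothesis. For $Y^\tau$ it shows that
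\[
\omega_s:=n^{-1/2}+\sup_{u\in[s_n,s]}|Y_{u\wedge\tau}-Y_{s_n\wedge\tau}|\quad\text{satisfies}\quad\|\omega_s\|_{L^{2p}}\le Cn^{-1/2}.
\]
If $s<\tau$ and $u\in[s_n,s]$, then $d_\infty((s,Y),(u,Y))\le2\omega_s$. Since $(\partial_x\sigma_l)\sigma_j$ is $d_\infty$-Lipschitz continuous, it follows that
\[
|G^{l,j}_s-G^{l,j}_{s_n}|+|G^{l,j}_s-\overline G{}^{l,j}_s|\le C\omega_s\quad\text{on $\{s<\tau\}$}.
\]

Now insert \eqref{eq:second} into \eqref{eq:first} and evaluate at $t\wedge\tau$, where $t<T$. The terms without an integral are bounded by $C(\|Z\|_\infty+\|Z\|_\infty^2)$. By Lemma~\ref{lem:ou}(iii), their $L^p$ norm is at most $Cn^{-\beta}$. All other terms are integrals with respect to $ds$ or $dB_s$, and on $\{s<\tau\}$ each integrand is bounded by
\[
C|Z_s|+C\omega_s\big(1+n|Z_s|^2\big).
\]
By Lemma~\ref{lem:ou}(i) and the Cauchy--Schwarz inequality, this expression has $L^p$ norm at most $Cn^{-1/2}$. By \eqref{eq:bdg}, so do the integrals. Thus $\|R_{t\wedge\tau}\|_{L^p}\le Cn^{-\beta}$ for $t<T$, and for $t=T$ by Fatou's lemma. This is the first hypothesis.
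\end{proof}

\subsection{Proofs of Theorems~\ref{thm:approx} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Subtract \eqref{eq:Ybar} from \eqref{eq:YR} and stop at $\tau$. Since $a$, $\rho$ and $\sigma$ are non-anticipative and Lipschitz continuous in the path, Lemma~\ref{lem:gronwall} applies to $D:=(Y-\overline Y)^\tau$ and $V:=-(1-2\nu)R^\tau$. Together with Proposition~\ref{prop:remainder} for large $p$, it gives $E[\|D\|_{\alpha,r}]\le Cn^{-\gamma}$.

If $\|\overline Y\|_\infty\le K$ and $\|D\|_\infty<1$, then $|Y_\tau|<K+1$. In that case $\tau=T$ and $D=Y-\overline Y$. Hence
\[
Q(\|Y-\overline Y\|_{\alpha,r}\ge\varepsilon)\le Q(\|\overline Y\|_\infty>K)+Q(\|D\|_\infty\ge1)+Q(\|D\|_{\alpha,r}\ge\varepsilon),
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $S$ be the closure of $\{x_h\,|\,h\in H^1_r([0,T],\R^d)\}$ in $C^\alpha_r([0,T],\R^m)$. By part (ii), $S$ is separable.

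\smallskip
\emph{The support is contained in $S$.} Take $Q=P$ and $B=W$. With $Z$ as in \eqref{OU}, set $h_n:=\int_r^{r\vee\cdot}nZ_s\,ds$. Then $x_{h_n}$ is adapted and solves \eqref{eq:Y} with $\nu=0$ and $a=b-\frac12\rho$. For this choice, $X$ solves \eqref{eq:Ybar}. Letting first $n\uparrow\infty$ and then $K\uparrow\infty$ in Theorem~\ref{thm:approx}, we see that $\|x_{h_n}-X\|_{\alpha,r}\to0$ in probability, hence a.s.\ along a subsequence. So $X\in S$ a.s.

Because $S$ is separable and $\|X-y\|_{\alpha,r}$ is measurable for each $y$, this also shows that $P\circ X^{-1}$ is a well-defined Borel measure on $C^\alpha_r([0,T],\R^m)$. As $S$ is closed, it contains the support.

\smallskip
\emph{The support contains $S$.} The support is closed, $h\mapsto x_h$ is continuous, and the controls with bounded derivative are dense in $H^1_r([0,T],\R^d)$. It therefore suffices to show that $x_h$ lies in the support when $\dot h$ is bounded. This time define, for $n\in\mathbb N$,
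\[
Z:=(W-h)-(W-h)^r\quad\text{and}\quad\theta_t:=\dot h(t)-nZ_t\quad\text{for $t\in[r,T]$}.
\]
For fixed $n$, the vector $\theta_t$ is Gaussian under $P$, with mean and covariance bounded in $t$. So there is $\delta>0$ with $\sup_tE[\exp(\delta|\theta_t|^2/2)]<\infty$. By Jensen's inequality, Novikov's condition holds on every interval of length at most $\delta$.

Let $P_n$ be the probability measure with density \eqref{eq:girsanov}. Under $P_n$, the process $B:=W-\int_r^{r\vee\cdot}\theta_t\,dt$ is a Brownian motion, and on $[r,T]$ we have
\[
dZ_t=-nZ_t\,dt+dB_t,\qquad dX_t=\big(b(t,X)+\sigma(t,X)\dot h(t)\big)\,dt+\sigma(t,X)\,dZ_t.
\]
Here we used that an equivalent change of measure leaves stochastic integrals unchanged. Thus, under $Q=P_n$, the process $Z$ satisfies \eqref{OU}, and $X$ solves \eqref{eq:Y} with $\nu=1$ and the admissible drift $a=b+\sigma\dot h$. For this choice, $x_h$ solves \eqref{eq:Ybar}. Theorem~\ref{thm:approx} with $K=\|x_h\|_\infty$ gives, for each $\varepsilon\in(0,1]$,
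\[
P_n(\|X-x_h\|_{\alpha,r}\ge\varepsilon)\le C\varepsilon^{-1}n^{-\gamma}.
\]
The right-hand side is less than $1$ for large $n$. Since $P_n$ is equivalent to $P$, we conclude that $P(\|X-x_h\|_{\alpha,r}<\varepsilon)>0$. Hence $x_h$ belongs to the support.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{A} A.~Ananova. Rough differential equations with path-dependent coefficients. \emph{Ann. H. Lebesgue} 6, 2023. arXiv:2001.10688.

\bibitem{AC} A.~Ananova and R.~Cont. Functional representation and functional calculus for controlled paths. arXiv:2609.06228, 2026.

\bibitem{BGL} G.~Ben Arous, M.~Gradinaru and M.~Ledoux. H\"older norms and the support theorem for diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30:415--436, 1994.

\bibitem{CF} R.~Cont and D.-A.~Fourni\'e. Functional It\^o calculus and stochastic integral representation of martingales. \emph{Ann. Probab.} 41:109--133, 2013.

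\bibitem{CK} R.~Cont and A.~Kalinin. On the support of solutions to stochastic differential equations with path-dependent coefficients. \emph{Stochastic Process. Appl.}, doi:10.1016/j.spa.2019.07.015. arXiv:1806.08988.

\bibitem{D} B.~Dupire. Functional It\^o calculus. \emph{Quant. Finance} 19:721--729, 2019.

\bibitem{FV} P.~Friz and N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GL} X.~Gao and N.~Li. Path-dependent rough differential equations in the full step-two range. arXiv:2610.30931, 2026.

\bibitem{G88} I.~Gy\"ongy. On the approximation of stochastic differential equations. \emph{Stochastics} 23:331--352, 1988.

\bibitem{GP} I.~Gy\"ongy and T.~Pr\"ohle. On the approximation of stochastic differential equation and on Stroock--Varadhan's support theorem. \emph{Comput. Math. Appl.} 19:65--70, 1990.

\bibitem{K} A.~Kalinin. Support characterization for regular path-dependent stochastic Volterra integral equations. \emph{Electron. J. Probab.} 26, 2021. arXiv:1908.10786.

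\bibitem{KS} I.~Karatzas and S.~E.~Shreve. \emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.

\bibitem{KP} T.~G.~Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19:1035--1070, 1991.

\bibitem{KNP} A.~P.~Kwossek, A.~Neuenkirch and D.~J.~Pr\"omel. Functional differential equations driven by c\`adl\`ag rough paths. \emph{Electron. J. Probab.} 30, 2025.

\bibitem{LQZ} M.~Ledoux, Z.~Qian and T.~Zhang. Large deviations and support theorem for diffusion processes via rough paths. \emph{Stochastic Process. Appl.} 102:265--283, 2002.

\bibitem{M85} V.~Mackevi\v{c}ius. $S^p$-stability of solutions of symmetric stochastic differential equations. \emph{Lithuanian Math. J.} 25, 1985.

\bibitem{M86} V.~Mackevi\v{c}ius. On the support of the solution of stochastic differential equations. \emph{Liet. Mat. Rink.} 26, 1986.

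\bibitem{MS} A.~Millet and M.~Sanz-Sol\'e. A simple proof of the support theorem for diffusion processes. \emph{S\'eminaire de Probabilit\'es} 28:36--48, 1994.

\bibitem{PS} G.~A.~Pavliotis and A.~M.~Stuart. \emph{Multiscale Methods: Averaging and Homogenization}. Springer, 2008.

\bibitem{S} D.~W.~Stroock. \emph{Markov Processes from K.~It\^o's Perspective}. Princeton University Press, 2003.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. On the support of diffusion processes with applications to the strong maximum principle. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~3, 333--359, 1972.

\bibitem{Y1} T.~Yastrzhembskiy. Wong--Zakai approximation and support theorem for semilinear SPDEs with finite dimensional noise in the whole space. arXiv:1808.07584, 2018.

\bibitem{Y2} T.~Yastrzhembskiy. Support theorem for an SPDE with multiplicative noise driven by a cylindrical Wiener process on the real line. arXiv:1809.05965, 2018.

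\end{thebibliography}

\end{document}
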